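# Second-order BSDEs with monotone generators: no growth condition, integrable data, and the classical minimality condition

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A second-order BSDE (2BSDE) asks for processes $(Y,Z)$ such that, under every measure $P$ of a non-dominated family $\mathcal P$,
$$Y_t=\xi+\int_t^T f^P_s(Y_s,\hat a_s^{1/2}Z_s)\,ds-\int_t^T Z_s\cdot dX^{c,P}_s-(M^P_T-M^P_t)+K^P_T-K^P_t. \tag{1}$$
Here $M^P$ is orthogonal to $X^{c,P}$, and the nondecreasing processes $K^P$ satisfy a minimality condition.

**Previous results.**

* For Lipschitz generators, well-posedness is due to Soner, Touzi and Zhang [STZ] and, for merely measurable data, to Possamaï, Tan and Zhou [PTZ]. Ren, Touzi and Yang [RTY] treat $L^1$-type data, again with Lipschitz generators. Jumps are treated in [PRS].
* Possamaï [Po] treats generators that are monotone, uniformly continuous and of linear growth in $y$.
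* Popier and Zhou [PZ] allow monotone generators with $|f(t,y,0)-f(t,0,0)|\le\Psi_t(1+|y|^q)$. They need $\Psi\in L^\varrho$ with $\varrho>1$, data in $L^{\bar pq}$ with $\bar p>\varrho/(\varrho-1)$, and a maximal-function condition called C2. They replace the classical minimality condition by a weighted one. They leave both weaker growth and weaker integrability open.
* O, Kim and Pak [OKP] treat an extended monotonicity condition. I know that paper only through the account in [PRS], and I claim no novelty for the Osgood modulus allowed below.

**New results.**

1. Theorem 1 answers both questions of [PZ]. There is no bound on the growth in $y$, and no moment condition on $f(\cdot,y,0)-f(\cdot,0,0)$. The data may lie in $L^p$ for any $p>1$, or only in an $L^1$ class containing that of [RTY]. Condition C2 is not needed.
2. Theorem 2 shows that the classical minimality condition can fail under the hypotheses of [PZ]. Under an equicontinuity condition and a closedness condition on $\mathcal P$, it holds for arbitrary growth.
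3. Theorem 3 solves the singular 2BSDE and the robust liquidation problem of [PZ] with only a first moment of the costs and no moment of the inverse price impact.

The proofs use no reflected BSDEs. The main tools are a limit theorem for supersolutions that needs no moments of $Z$ or $K$ (Lemma 2), and a restarting argument (Section 6).

## 2. Setting and results

### Measures and data

Let $\Omega=\{\omega\in C([0,T];\mathbb R^d):\omega_0=0\}$, with canonical process $X$, raw filtration $(\mathcal F_t)$ and $\mathcal F_{T+}=\mathcal F_T$. Let $\mathbb G^P=(\mathcal G_t)$ be the usual augmentation under $P$. Let $\hat a$ be the pathwise density of $\langle X\rangle$ and $\sigma$ its symmetric square root. The pseudo-inverse is written $\oplus$, and $S^*=\sup_t|S_t|$.

We are given sets $\mathcal P(t,\omega)$ of laws $R$ under which $X=\omega$ on $[0,t]$, and $X$ is a semimartingale on $[t,T]$ with drift $b^R_s\,ds$ and bracket $\hat a_s\,ds$. We make the assumptions used in [PTZ, PZ], at deterministic times only.

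* **(P1)** $\mathcal P(t,\omega)$ depends only on $(t,\omega_{\cdot\wedge t})$ and has analytic graph. The set $\mathcal P:=\mathcal P(0,\cdot)$ is nonempty.
* **(P2)** For $P\in\mathcal P$, the conditional law $P^t_\omega$ given $\mathcal F_t$ lies in $\mathcal P(t,\omega)$ for $P$-a.e. $\omega$.
* **(P3)** If $P\in\mathcal P$ and $R_\omega$ is an $\mathcal F_t$-measurable kernel with $R_\omega\in\mathcal P(t,\omega)$ for $P$-a.e. $\omega$, then $P\otimes_tR:=\int R_\omega\,P(d\omega)\in\mathcal P$.

Write $\mathcal P_t(P)$ and $\mathcal P_{\nu+}(P)$ for the sets of $P'\in\mathcal P$ that agree with $P$ on $\mathcal F_t$ and on $\mathcal F_{\nu+}$ respectively. "Quasi-surely" (q.s.) means $P$-a.s. for all $P\in\mathcal P$.

The terminal value $\xi$ and the function $f$ are Borel, and $f^P_s(y,z)=f(s,X_{\cdot\wedge s},y,z,\hat a_s,b^P_s)$. We assume:

* **(H1)** $f$ is continuous in $y$, and $f(y,z)-f(y',z)\le\rho(y-y')$ for $y\ge y'$. Here $\rho$ is continuous, concave and nondecreasing, vanishes only at $0$, and $\int_{0+}du/\rho(u)=\infty$.
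* **(H2)** $f$ is $L$-Lipschitz in $z$.
* **(H3)** $\int_0^T|f^P_s(y,0)|\,ds<\infty$ $P$-a.s., for each $y\in\mathbb R$ and $P\in\mathcal P$.

The monotonicity condition of [PZ] is the case of linear $\rho$.

### Supersolutions

For a $P$-semimartingale $S$, put $z(S)=\sigma^\oplus\,d[S,X]/ds$. This is linear in $S$, and $|z(S)|^2ds\le d[S]^c$. We call $S$ a *supersolution with generator $g$* if
$$S_t=S_0-\int_0^t g_s(S_s,z_s(S))\,ds-K_t+N_t, \tag{2}$$
where $N$ is a local martingale, $K$ is predictable and nondecreasing, and $N_0=K_0=0$. It is a *solution* if $K=0$.

The Kunita–Watanabe decomposition $N=\int Z\cdot dX^{c,P}+M$ has $\sigma Z=z(S)$. Thus (2) with $g=f^P$ and $S_T=\xi$ is (1), and $S$ determines $\sigma Z$, $M$ and $K$.

### Integrability

The following classes are adapted from [RTY]. Let $W=\int\sigma^\oplus dX^{c,P}$. Let $\mathcal Q(P)$ be the set of measures whose $P$-density is the stochastic exponential of $\int\theta\cdot dW$ for a progressive kernel $|\theta|\le L$. Put $\mathcal E^P=\sup_{Q\in\mathcal Q(P)}E^Q$ and $\zeta^P=|\xi|+\int_0^T|f_s^P(0,0)|\,ds$. We assume

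* **(I)** $\lim_{k\to\infty}\sup_{P\in\mathcal P}\mathcal E^P[(\zeta^P-k)^+]=0$.

By Hölder's inequality, (I) holds if $\sup_PE^P[(\zeta^P)^p]<\infty$ for some $p>1$. If $L=0$, it is just uniform integrability.

Let $\mathcal D(P)$ be the set of càdlàg adapted $S$ with $\lim_k\sup_\tau\mathcal E^P[(|S_\tau|-k)^+]=0$, where $\tau$ ranges over stopping times. Call a process *universally adapted* if it is adapted to the right limit of the universal completion of $(\mathcal F_t)$. Let $\mathcal D$ be the set of universally adapted processes that lie in every $\mathcal D(P)$, with the limit uniform in $P$.

A *2BSDE supersolution* is a process $Y\in\mathcal D$ with $Y_T=\xi$ that is a supersolution with generator $f^P$ under every $P\in\mathcal P$.

### Minimality

Lemma 3 gives a unique solution $y^P\in\mathcal D(P)$ with generator $f^P$ and terminal value $\xi$. For a 2BSDE supersolution $Y$, set
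$$\lambda^P=\frac{f^P(Y,z(y^P))-f^P(y^P,z(y^P))}{Y-y^P}\mathbf 1_{Y\ne y^P},\qquad A^P_{t,s}=\int_{(t,s]}e^{-\int_t^u(\lambda^P_r)^-dr}\,dK^P_u, \tag{3}$$
with $e^{-\infty}=0$. The weighted and the classical minimality conditions require, for all $t$ and $P$, that $P$-a.s.
$$\operatorname*{ess\,inf}_{P'\in\mathcal P_{t+}(P)}E^{P'}[1\wedge A^{P'}_{t,T}\mid\mathcal F_{t+}]=0, \tag{M}$$
$$\operatorname*{ess\,inf}_{P'\in\mathcal P_{t+}(P)}E^{P'}[K^{P'}_T-K^{P'}_t\mid\mathcal F_{t+}]=0. \tag{MC}$$
Clearly (MC) implies (M). If $\rho$ is linear, then $\lambda^+$ is bounded, so (M) without the truncation "$1\wedge$" is equivalent to the condition of [PZ].

**Theorem 1.** *Assume (P1)–(P3), (H1)–(H3) and (I).*

*(a) There is exactly one 2BSDE supersolution $Y$ satisfying (M). It is the smallest 2BSDE supersolution, $Z$ can be chosen independent of $P$, and*
$$Y_t=\operatorname*{ess\,sup}_{P'\in\mathcal P_{t+}(P)}y^{P'}_t\qquad P\text{-a.s., for all }t\text{ and }P. \tag{4}$$

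*(b) If $\sup_PE^P[(\zeta^P)^p]<\infty$ for some $p>1$, then $\sup_PE^P[(Y^*)^r]<\infty$ for all $0<r<p$, and (M) holds without the truncation.*

*(c) For every $r>1$ and $P\in\mathcal P$,*
$$E^P\Big[\Big(\int_0^T|\sigma Z|^2ds\Big)^{r/2}+[M^P]_T^{r/2}+(K^P_T)^r\Big]\le C_{r,L,T}\,E^P\Big[(Y^*)^r+\Big(\int_0^T|f^P_s(Y_s,0)|\,ds\Big)^r\Big]. \tag{5}$$

Under the hypotheses of [PZ], our solution is theirs, since both satisfy (4). In general $K^P_T$ need not be integrable; see the end of Section 6.

For the next result, let
$$w^P_s(r,\varepsilon)=\sup\{|f^P_s(y,z)-f^P_s(y',z)|:\ |y|,|y'|,|z|\le r,\ |y-y'|\le\varepsilon\},$$
and consider the condition

* **(E)** $\lim_{\varepsilon\downarrow0}\sup_PP\big(\int_0^Tw^P_s(r,\varepsilon)\,ds>\beta\big)=0$ for all $r,\beta>0$.

This does not restrict growth. For example, it holds for $f=\Psi_s\,h(y)+\tilde f$, where $h$ is continuous, $\tilde f$ is Lipschitz, and $\int_0^T|\Psi_s|ds$ is tight uniformly in $P$.

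**Theorem 2.** *Assume the hypotheses of Theorem 1.*

*(a) Under (E), $Y$ is the only 2BSDE supersolution satisfying (MC) with $K_T-K_t$ replaced by $1\wedge(K_T-K_t)$.*

*(b) Assume (E). Assume also that the laws of $K^P_T$ under $P$ are uniformly integrable, or that $\mathcal P$ is closed in total variation (for example, weakly closed). Then $Y$ is the only 2BSDE supersolution satisfying (MC). In the closed case, for all $P$, $t$ and $\beta>0$, some $P'\in\mathcal P_{t+}(P)$ has $K^{P'}_T-K^{P'}_t\le\beta$ a.s.*

*(c) Condition (E) cannot be dropped. There are data satisfying all hypotheses of [PZ], with $\xi=0$, $f$ bounded and $\mathcal P$ weakly compact, for which no 2BSDE supersolution satisfies (MC), even in truncated form.*

### Liquidation

Let $\vartheta,q>1$ be conjugate exponents. Take Borel data $\xi\in[0,\infty]$, $\eta_s=\eta(s,X_{\cdot\wedge s},\hat a_s)>0$ and $\gamma^P_s=\gamma(s,X_{\cdot\wedge s},\hat a_s,b^P_s)\ge0$. For an adapted, absolutely continuous position $\chi$ define, with $0\cdot\infty=0$,
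$$J^P_t(\chi)=E^P\Big[\int_t^T(\eta_s|\dot\chi_s|^\vartheta+\gamma^P_s|\chi_s|^\vartheta)\,ds+\xi|\chi_T|^\vartheta\,\Big|\,\mathcal F_{t+}\Big].$$
Put $\kappa=\eta^{1-q}/(q-1)$.

**Theorem 3.** *Assume (P1)–(P3), that $\int_0^T\kappa_s\,ds<\infty$ q.s., and that*
$$C_0:=\sup_PE^P\int_0^T\big(\eta_s+(T-s)^\vartheta\gamma^P_s\big)ds<\infty.$$

*(a) Consider the universally adapted $U\ge0$ that are supersolutions on $[0,T)$ with generator $\gamma^P-\kappa(y^+)^q$ under every $P$, and satisfy $\liminf_{t\uparrow T}U_t\ge\xi$ q.s. There is a smallest such $U$. It satisfies (M), without truncation, on every $[0,T']$ with $T'<T$, where $y^P$ is now the minimal solution of the singular BSDE under $P$.*

*(b) For $t<T$ and $x\in\mathbb R$, the strategy $\hat\chi_s=x\exp(-\int_t^s(U_u/\eta_u)^{q-1}du)$ satisfies $\hat\chi_T=0$ on $\{\xi=\infty\}$ q.s., and*
$$\operatorname*{ess\,sup}_{P'\in\mathcal P_{t+}(P)}J^{P'}_t(\hat\chi)=U_t|x|^\vartheta=\operatorname*{ess\,sup}_{P'\in\mathcal P_{t+}(P)}\ \operatorname*{ess\,inf}_{\chi:\ \chi_t=x}J^{P'}_t(\chi).$$
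*So $\hat\chi$ minimises the worst-case cost, and there is no minimax gap.*

For comparison, [PZ] require moments of order greater than one for both $\kappa$ and $\eta+(T-s)^\vartheta\gamma$, a condition of type C2, and $\gamma$ independent of the drift.

## 3. BSDEs under one measure

Fix $P$ and write $\mathcal E=\mathcal E^P$. A *generator* is a progressive field $g$ satisfying (H1)–(H3) under $P$. By (H1),
$$\psi_s(r):=\sup_{|y|\le r}|g_s(y,0)|\le|g_s(r,0)|+|g_s(-r,0)|+\rho(2r),$$
so $\int_0^T\psi_s(r)\,ds<\infty$ a.s. Localising sequences are always chosen to equal $T$ eventually, almost surely. We use four standard facts.

**Change of measure.** The densities in $\mathcal Q(P)$ and their inverses have each moment bounded in terms of $L$ and $T$. Hence, for $0\le G\le1$,
$$E^QG\le C(E^PG)^{1/2},\qquad E^PG\le C(E^QG)^{1/2}. \tag{6}$$
In particular, if $G_n\to0$ in probability and $\lim_k\sup_n\mathcal E[(|G_n|-k)^+]=0$, then $\mathcal E|G_n|\to0$.

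**Linearisation.** By (H2), $g(y,z)-g(y,z')=\theta\cdot(z-z')$ with $|\theta|\le L$. If $N$ is a $P$-local martingale, then $N-\int\theta\cdot z(N)\,ds$ is a local martingale under the measure with kernel $\theta$.

**Maximal inequality.** For càdlàg adapted $S$ and nondecreasing $\Theta\ge0$, stopping at level $k$ gives
$$\Theta(k)\,P(S^*>k)\le\sup_\tau E^P\Theta(|S_\tau|). \tag{7}$$

**Bihari's inequality.** Let $\Phi(\varepsilon)=v(T)$, where $v'=\rho(v)$ and $v(0)=\varepsilon$. Then $\Phi(0)=\Phi(0+)=0$. Let $\delta\ge0$ be optional, with bounded $Q$-expectations at stopping times, and let $\nu\le\tau$. Then
$$E^Q\delta_{\nu'}\le\varepsilon+E^Q\!\int_{\nu'}^\tau\rho(\delta_s)\,ds\ \text{ for all stopping times }\nu'\in[\nu,\tau]\quad\Longrightarrow\quad E^Q\delta_\nu\le\Phi(\varepsilon). \tag{B}$$
Indeed, by Jensen's inequality, $u(s)=E^Q\delta_{(s\vee\nu)\wedge\tau}$ satisfies $u(s)\le\varepsilon+\int_s^T\rho(u(r))\,dr$.

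The first lemma is the usual Tanaka argument.

**Lemma 1.** *On $[\nu,\tau]$, let $S$ be a supersolution with generator $g$, and let $y$ be a solution with generator $g+e$, where $e$ is a process. If both are in $\mathcal D(P)$, then*
$$\mathcal E[(y_\nu-S_\nu)^+]\le\Phi\Big(\mathcal E\Big[(y_\tau-S_\tau)^++\int_\nu^\tau e_s^+ds\Big]\Big). \tag{8}$$
*Let $y\in\mathcal D(P)$ be a solution on $[0,T]$ with generator $g$. Put $c=\rho(1)$ and $\bar\zeta=e^{cT}(|y_T|+\int_0^T|g_s(0,0)|ds+cT)$. For every convex nondecreasing $\Theta\ge0$,*
$$\mathcal E[\Theta(|y_\nu|)]\le\mathcal E[\Theta(\bar\zeta)]. \tag{9}$$

*Proof.* Fix $Q_0\in\mathcal Q(P)$. Let $Q$ have the kernel of $Q_0$ before $\nu$, and afterwards the kernel that linearises $g(S,z(y))-g(S,z(S))$. For $\delta=y-S$, Tanaka's formula gives
$$d\delta^+\ge\mathbf 1_{\delta_->0}\,d\delta\ge-(\rho(\delta^+)+e^+)\,ds+d\tilde N,$$
with $\tilde N$ a $Q$-local martingale. Localise, use uniform integrability, and apply (B). Since $Q=Q_0$ on $\mathcal G_\nu$, this proves (8).

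For (9), linearise $g(y,z(y))-g(y,0)$ instead. Since $\rho(u)\le c(1+u)$, we get $d|y|\ge-(|g(0,0)|+c+c|y|)\,ds+d\tilde N$. Hence $|y_\nu|\le E^Q[\bar\zeta\mid\mathcal G_\nu]$, and Jensen's inequality concludes. ∎

Let $\varphi(x)=\sqrt{1+x^2}-x$. Then $\varphi>0$, $-2<\varphi'<0$ and $\varphi''=(1+x^2)^{-3/2}$. Let $S$ be a supersolution with generator $g$. In Itô's formula for $\varphi(S)$, the $dK$ term and the jump terms are nonnegative. Since $2L|z|\le\frac14\varphi''|z|^2+4L^2/\varphi''$, we obtain
$$d\varphi(S)\ge\varphi'(S_-)\,dN+\tfrac14\varphi''(S)|z(S)|^2ds-\big(2|g(S,0)|+4L^2(1+S^2)^{3/2}\big)ds. \tag{10}$$

This has the following consequence.

**(T)** *Consider a family of supersolutions, possibly under different measures and generators. Suppose that $\sup_\tau E|S_\tau|$ is bounded, and that $\int_0^T\psi_s(r)\,ds$ is tight for each $r$. Then $S^*$ and $\int_0^T|z(S)|^2ds$ are tight.*

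For $S^*$, use (7). Next, stop at the first time $\tau$ when $|S|>r$ or $\int_0^\cdot\psi(r)\ge k$. Then (10) bounds $E\int_0^\tau|z(S)|^2ds$ uniformly over the family. The probability of stopping before $T$ is uniformly small when $r$, and then $k$, are large.

The next lemma is a version of Peng's monotonic limit theorem [Pe].

**Lemma 2.** *Let $S^n$ be supersolutions with generators $g+e^n$, lying in $\mathcal D(P)$ uniformly in $n$, with $\sum_n\int_0^T|e^n_s|ds<\infty$ a.s. Suppose that $S^n$ increases to $S$, or converges to $S$ uniformly in $t$, almost surely. Then $S\in\mathcal D(P)$, and $S$ is a supersolution with generator $g$.*

*Proof. Step 1: $S$ is a special semimartingale.* The process $\bar S=\sup_n|S^n|$ has bounded paths; in the increasing case this follows from (7). So
$$H=2\psi(\bar S)+2\sum_n|e^n|+4L^2(1+\bar S^2)^{3/2}$$
is a.s. integrable in time. Let $\tau_k=\inf\{t:\int_0^tH\,ds\ge k\}\wedge T$. By (10), the processes $\varphi(S^n)+\int_0^\cdot H\,ds$, stopped at $\tau_k$, are uniformly integrable submartingales. Their limit is therefore a submartingale.

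This limit is càdlàg. Under uniform convergence that is clear. In the monotone case it is Meyer's theorem: an increasing limit of càdlàg supermartingales with bounded initial expectations is a.s. càdlàg [DM, VI.18].

As $\varphi$ is a smooth diffeomorphism onto $(0,\infty)$ and $S$ has bounded paths, $S$ is a semimartingale. By Fatou's lemma $S\in\mathcal D(P)$, so $S$ is special. Hence (2) holds with $K$ predictable and of finite variation.

*Step 2: $K$ is nondecreasing.* Put $z=z(S)$, $\delta^n=S-S^n$ and
$$\epsilon^n=|g(S,z)-g(S^n,z)|+|e^n|\le H+2L|z|.$$
By dominated convergence, $\int_0^T\epsilon^nds\to0$ a.s. Take $\tau$ from a localising sequence such that the variation of $K$ and $\int_0^\cdot(H+|z|)ds$ are bounded on $[0,\tau]$.

Let $Q_n$ linearise $g(S^n,z)-g(S^n,z(S^n))$. Subtracting the two equations shows that $\delta^n+K+\int_0^\cdot\epsilon^nds$, stopped at $\tau$, is a $Q_n$-submartingale. So for $s<t$ and $B\in\mathcal G_s$,
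$$E^{Q_n}[\mathbf 1_B(K_{t\wedge\tau}-K_{s\wedge\tau})]\ge-\mathcal E\Big[|\delta^n_{t\wedge\tau}|+|\delta^n_{s\wedge\tau}|+\int_0^\tau\epsilon^ndu\Big]\longrightarrow0.$$
Along a subsequence, the densities of $Q_n$ converge weakly in $L^2(P)$ to the density of a probability $Q_\infty$. The bounds (6) pass to the limit, so $Q_\infty\sim P$. Thus $K_{\cdot\wedge\tau}$ is a predictable $Q_\infty$-submartingale of finite variation. By uniqueness of the Doob–Meyer decomposition, it is nondecreasing. ∎

For classical BSDEs with general growth, see [BDHPS, F]. We need the following version. Let $\pi_n$ be the projection onto $[-n,n]$, and put
$$\xi_n=\pi_n\xi,\qquad g_n(y,z)=\pi_ng(0,0)+n\int_0^{1/n}\big[\pi_ng(y+u,z)-\pi_ng(u,0)\big]du. \tag{11}$$
These data are bounded, and $g_n$ is Lipschitz in $(y,z)$. By the classical contraction argument [EH], the Picard iterates
$$u^0=0,\qquad u^{j+1}_t=E\Big[\xi_n+\int_t^Tg_n(u^j,z(u^j))\,ds\,\Big|\,\mathcal G_t\Big]$$
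converge in $L^2$ to the unique bounded solution $y^n$.

**Lemma 3.** *Let $g$ be a generator, and suppose $\mathcal E[(|\xi|+\int_0^T|g_s(0,0)|ds-k)^+]\to0$ as $k\to\infty$. There is a unique solution $y\in\mathcal D(P)$ with $y_T=\xi$. For each $t$, $y^n_t\to y_t$ a.s., and $\sup_n|y^n_t|$ is integrable. Moreover,*
$$y_{t-}=E^P[y_t\mid\mathcal F_t],\qquad 0<t\le T. \tag{12}$$

*Proof.* Uniqueness follows from (8). The data (11) have the following properties:

* $g_n$ satisfies (H1) and (H2) with the same $\rho$ and $L$;
* $|\xi_n|\le|\xi|$, $|g_n(0,0)|\le|g(0,0)|$ and $\sup_{|y|\le r}|g_n(y,0)|\le3\psi(r+1)$;
* $\xi_n\to\xi$, and $g_n\to g$ locally uniformly in $(y,z)$.

Using only these properties, we show that $y^n$ converges uniformly in probability to a solution.

By (9), the $y^n$ lie in $\mathcal D(P)$ uniformly in $n$. Put $e^n=(g_n-g)(y^n,z(y^n))$. On $\{(y^n)^*\le r\}$,
$$\int_0^T|e^n|\,ds\le\int_0^T\sup_{|y|,|z|\le r}|g_n-g|\,ds+\frac{2L}r\int_0^T|z(y^n)|^2ds.$$
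By (T) and dominated convergence, $\int_0^T|e^n|ds\to0$ in probability.

Let $\tau=\inf\{t:\int_0^t|e^n-e^m|ds\ge1\}\wedge T$. Then $P(\tau<T)\to0$ as $n,m\to\infty$. By (8), for every stopping time $\nu$,
$$\mathcal E|y^n_\nu-y^m_\nu|\le\mathcal E[|y^n_\nu-y^m_\nu|\mathbf 1_{\tau<T}]+2\Phi\Big(\mathcal E\Big[|y^n_\tau-y^m_\tau|+\int_0^\tau|e^n-e^m|ds\Big]\Big).$$
The right side tends to $0$ uniformly in $\nu$. By (7), $y^n$ converges uniformly in probability to some $y$. Along a subsequence, Lemma 2 applies to $y^n$, and also to $-y^n$ with the generator $-g(-y,-z)$. So the process $K$ of $y$ is both nondecreasing and nonincreasing, and $y$ is a solution.

The data $(\sup_{m\ge n}\xi_m,\sup_{m\ge n}g_m)$ and $(\inf_{m\ge n}\xi_m,\inf_{m\ge n}g_m)$ also have the three properties. Their solutions exist by what we have just proved, and converge in probability to $y$. By (8), these two sequences are monotone and enclose $y^n$. This gives almost sure convergence and domination.

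Finally, $\mathcal F_t=\mathcal F_{t-}$ because paths are continuous. The jump $\Delta y_t$ is an integrable jump of a local martingale, so $E[\Delta y_t\mid\mathcal G_{t-}]=0$. This is (12). ∎

## 4. The value process

### Versions and locality

We always use $(\mathcal F_{t+})$-versions of stopping times, and $(\mathcal F_{t+})$-progressive versions of càdlàg adapted processes. For a universally adapted, q.s. càdlàg process, one version serves countably many measures at once: take a version under a mixture of them. We use two elementary facts.

**(Loc1)** If $P=P'$ on $\mathcal F_{\nu+}$, the two measures have the same local martingales on $[0,\nu]$. So the drift, the generator, $z(\cdot)$ and canonical decompositions agree there. Also $\mathcal E^P=\mathcal E^{P'}$ on $\mathcal F_{\nu+}$-measurable variables. If $P=P'$ on $\mathcal F_t$, the same holds with $[0,t)$ and $\mathcal F_t$.

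**(Loc2)** If $B\in\mathcal F_{\nu+}$ and $P(\cdot\cap B)=P'(\cdot\cap B)$, the two measures have the same local martingales of the form $\mathbf 1_B(N-N_{\cdot\wedge\nu})$. So the same objects agree on $B$ after $\nu$. By the uniqueness argument of Lemma 1, $y^P=y^{P'}$ on $B$ from time $\nu$ on.

### Measurable selection

The next lemma follows the method of [NvH, PTZ].

**Lemma 4.** *For $0<t\le T$ there is a function $V_t$, measurable for the universal completion of $\mathcal F_t$, with the following properties. For every $P\in\mathcal P$, $V_t$ is $P$-a.s. finite and $y^P_{t-}\le V_t$. For every $\varepsilon>0$, some $P'\in\mathcal P_t(P)$ satisfies*
$$V_t-\varepsilon\le y^{P'}_{t-}\le V_t\quad\text{a.s.} \tag{13}$$

*Proof.* We use these results of Neufeld and Nutz [NN, Theorems 2.5–2.6, Lemmas 3.1–3.2]:

* The laws $R$ under which $X$ is a semimartingale on $[t,T]$ with absolutely continuous characteristics form a Borel set.
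* The drift $b^R$ has a version that is Borel in $(R,s,\omega)$.
* Having a version that is Borel in $(R,\omega)$ is preserved by conditioning on $\mathcal F_{s+}$ and by limits in $R$-probability.

Consider the Picard iterates on $[t,T]$ for the data (11) built from $(\xi,f^R)$. Suppose $u^j$ and $z(u^j)$ have jointly Borel versions. Then so does $u^{j+1}$, first at each fixed time and then by right-continuity. So does $[u^{j+1},X]$, which is a limit in probability of Riemann sums. Differentiating in time, so does $z(u^{j+1})$. Hence $\Gamma^n(R)=E^R[y^{n,R}_t]$ is Borel in $R$.

Let $P\in\mathcal P$. For $P$-a.e. $\omega$, a given $P$-martingale remains a martingale on $[t,T]$ under $P^t_\omega$ [SV, Theorem 1.2.10]. Brackets are also preserved, being almost sure limits along a subsequence of partitions. So $b^P$ is the drift under $P^t_\omega$, and $y^{n,P}$ is the solution under $P^t_\omega$. Thus $\Gamma^n(P^t_\omega)=E^P[y^{n,P}_t\mid\mathcal F_t](\omega)$. By Lemma 3, the Borel function $\Gamma=\limsup_n\Gamma^n$ satisfies
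$$\Gamma(P^t_\omega)=y^P_{t-}(\omega)\quad\text{for $P$-a.e. }\omega,\text{ for every }P\in\mathcal P.$$

Put $V_t(\omega)=\sup_{R\in\mathcal P(t,\omega)}\Gamma(R)$. By (P2), $y^P_{t-}\le V_t$. By [BS, Propositions 7.47 and 7.50], $V_t$ is universally measurable. The same results give a universally measurable selector $R_\omega\in\mathcal P(t,\omega)$ with $\Gamma(R_\omega)\ge V_t-\varepsilon$ where $V_t<\infty$, and $\Gamma(R_\omega)\ge1/\varepsilon$ where $V_t=\infty$.

Both $V_t$ and the selector can be taken to depend only on $\omega_{\cdot\wedge t}$. Modify $R$ on a $P$-null set to make it $\mathcal F_t$-measurable, and put $P'=P\otimes_tR$. Then $y^{P'}_{t-}=\Gamma(R_\cdot)$. By (9) and (I), $P(V_t=\infty)\le C\varepsilon$ for every $\varepsilon$. So $V_t$ is a.s. finite, and (13) holds. ∎

### Construction

For convex nondecreasing $\Theta\ge0$, put $C_\Theta=\sup_P\mathcal E^P[\Theta(e^{cT}(\zeta^P+cT))]$.

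**Proposition 5.** *There is a 2BSDE supersolution $Y$ such that, for every $P$, we have $Y\ge y^P$ and, for every stopping time $\nu$,*
$$\mathcal E^P[\Theta(|Y_\nu|)]\le C_\Theta, \tag{14}$$
$$\inf_{P'\in\mathcal P_{\nu+}(P)}\mathcal E^{P'}[Y_\nu-y^{P'}_\nu]=0. \tag{15}$$

*Proof.* Fix $P$.

*Step 1: an increasing sequence of supersolutions.* Let $P'$ be as in (13). By (Loc1) and (12), the process equal to $y^{P'}$ on $[0,t)$ and to $y^{P'}_{t-}$ at $t$ is a $P$-solution on $[0,t]$, of class $\mathcal D(P)$. In particular $V_t$ is an admissible terminal value in Lemma 3.

Let $v^t$ be the $P$-solution on $[0,t]$ with terminal value $V_t$. By (12) and (8),
$$v^t_{t-}=V_t,\qquad\sup_\nu\mathcal E^P\big[|v^t_\nu-y^{P'}_\nu|\mathbf 1_{\nu<t}\big]\le\Phi(\varepsilon). \tag{16}$$
For $0<s<t$ we have $y^{P'}_{s-}\le V_s$. Letting $\varepsilon\to0$ and using (7) gives $v^t_{s-}\le V_s$. By comparison, $v^t\le v^s$ on $[0,s)$.

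Let $t_i=iT2^{-n}$. Define $Y^n=v^{t_i}$ on $[t_{i-1},t_i)$ and $Y^n_T=\xi$. Since $V_T=\xi$ a.s., we have $y^P=Y^0\le Y^1\le\cdots$, and $Y^n$ has no jump at $T$. At an interior grid point,
$$\Delta Y^n_{t_i}=\Delta v^{t_{i+1}}_{t_i}-\big(V_{t_i}-v^{t_{i+1}}_{t_i-}\big).$$
This is a martingale jump minus a nonnegative predictable jump. So $Y^n$ is a supersolution.

*Step 2: a uniform bound.* Fix $n$, $\nu$ and $\varepsilon$. Let $B_i=\{t_{i-1}\le\nu<t_i\}$, which lies in $\mathcal F_{t_i}\cap\mathcal F_{\nu+}$. Choose $P_i\in\mathcal P_{t_i}(P)$ as in (13), and put
$$P'=\sum_iP_i(\cdot\cap B_i)+P(\cdot\cap\{\nu=T\}).$$
This measure is obtained from $P$ by concatenating successively at $t_1,t_2,\dots$, changing the conditional law at $t_i$ only on $B_i$. So $P'\in\mathcal P$ by (P2) and (P3). It agrees with $P$ on $\mathcal F_{\nu+}$.

By (Loc2), $y^{P'}_\nu=y^{P_i}_\nu$ on $B_i$. Hence (16) gives
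$$\mathcal E^P|Y^n_\nu-y^{P'}_\nu|\le2^n\Phi(\varepsilon). \tag{17}$$
Let $\varepsilon\to0$. By (9), (Loc1) and Fatou's lemma, $\mathcal E^P[\Theta(|Y^n_\nu|)]\le C_\Theta$.

Taking $\Theta(x)=(x-k)^+$ and using (I), we see that Lemma 2 applies. So $Y^n$ increases to a càdlàg supersolution $Y^\infty$, which satisfies (14).

*Step 3: aggregation.* Define $Y_T=\xi$. For $t<T$, define $Y_t=\limsup V_r$ as $r$ decreases strictly to $t$ along grid points, with $Y_t=0$ if this is infinite. The process $Y$ is universally adapted and does not depend on $P$.

At a grid point $r$, we have $V_r=Y^n_{r-}$ for all large $n$. So, $P$-a.s., $Y^m_{r-}\le V_r\le Y^\infty_{r-}$ for all $m$ and all grid points $r$. Let $r\downarrow t$ and then $m\to\infty$. This shows that $Y$ and $Y^\infty$ are $P$-indistinguishable. Thus $Y$ is a 2BSDE supersolution.

Finally, $\mathcal E^P[Y_\nu-Y^n_\nu]\to0$. Together with (17), this gives (15). ∎

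## 5. Proof of Theorem 1

Let $Y$ be given by Proposition 5. Formula (4) follows from (15). By Lemma 1, every 2BSDE supersolution dominates each $y^{P'}$, and hence dominates $Y$.

Karandikar's pathwise construction [Ka] gives one process $[Y,X]$ that is a version of the bracket under every $P$. Take $Z=\hat a^\oplus\,d[Y,X]/dt$, using left derivatives. Then $Z$ is predictable, independent of $P$, and $\sigma Z=z(Y)$.

### The weighted identity

Let $S$ be any 2BSDE supersolution, and fix $P$ and $t$. Put $\delta=S-y^P\ge0$. Define $\lambda$ and $A_s=A^P_{t,s}$ by (3) with $S$ in place of $Y$, and let $\Lambda_s=\exp(-\int_t^s\lambda^-du)$.

Let $Q$ have kernel $0$ before $t$, and afterwards the kernel that linearises $f^P(S,z(S))-f^P(S,z(y^P))$. On $[t,T]$,
$$d\delta=-\lambda\delta\,ds-dK+d\tilde N,$$
with $\tilde N$ a $Q$-local martingale. Although $\lambda$ need not be integrable, $\int_0^T|\lambda|\delta\,ds<\infty$ a.s.

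With $\Lambda^m=\exp(-\int_t^\cdot(\lambda^-\wedge m)\,du)$, we have
$$d(\Lambda^m\delta)=\Lambda^m\big(-(\lambda+\lambda^-\wedge m)\delta\,ds-dK+d\tilde N\big).$$
Localise so that $K$ and $\int|\lambda|\delta\,ds$ are bounded and $\tilde N\in H^1(Q)$, and take conditional expectations. Let $m\to\infty$ by dominated convergence. Then remove the localisation, using $\delta\in\mathcal D(P)$, $\delta_T=0$ and monotone convergence. For stopping times $\nu\ge t$ we obtain
$$\Lambda_\nu\delta_\nu=E^Q\Big[A_T-A_\nu+\int_\nu^T\Lambda\lambda^+\delta\,ds\,\Big|\,\mathcal G_\nu\Big]. \tag{18}$$
By (H1) and concavity, $\Lambda\lambda^+\delta\le\Lambda\rho(\delta)\le\rho(\Lambda\delta)$. So (18) and (B) give
$$E^QA_T\le E^P\delta_t\le\Phi(E^QA_T). \tag{19}$$

The first time at which $A\ge1$ (infinite if there is none) is predictable. Let $\nu_j\ge t$ announce it. Then $A_{\nu_j\wedge T}\le1\wedge A_T$ and $\{\nu_j<T\}\downarrow\{A_T\ge1\}$. By (18), $E^Q[A_T-A_{\nu_j\wedge T}]\le E^Q[\delta_{\nu_j}\mathbf 1_{\nu_j<T}]$. Letting $j\to\infty$, we get for every $k>0$
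$$E^QA_T\le(1+k)\,E^Q[1\wedge A_T]+\sup_\nu\mathcal E^P[(\delta_\nu-k)^+]. \tag{20}$$

### Part (a)

*Existence.* By (15), (19) and (6), the process $Y$ satisfies
$$\inf_{P'\in\mathcal P_{t+}(P)}E^{P'}[1\wedge A^{P'}_{t,T}]=0. \tag{21}$$
This implies (M).

*Uniqueness.* Let $S$ satisfy (M), and fix $P$. The spaces $L^2(\mathcal F_{t+})\ominus L^2(\mathcal F_t)$ are mutually orthogonal in the separable space $L^2(P)$. So $\mathcal F_{t+}=\mathcal F_t$ up to $P$-null sets for all but countably many $t$. Fix such a $t$.

If $P_1,P_2\in\mathcal P_{t+}(P)$ and $B\in\mathcal F_{t+}$, then $P_1(\cdot\cap B)+P_2(\cdot\cap B^c)\in\mathcal P_{t+}(P)$ by (P2) and (P3). By (Loc2), the family in (M) is therefore directed downward. So there are $P_j\in\mathcal P_{t+}(P)$ with $E^{P_j}[1\wedge A^{P_j}_{t,T}]\to0$.

The last term of (20) tends to $0$ as $k\to\infty$, uniformly over $\mathcal P$. Hence (6), (20) and (19) give $E^P[S_t-y^{P_j}_t]\to0$. Thus $S_t\le Y_t$, and so $S_t=Y_t$. Right-continuity gives $S=Y$.

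### Part (b)

By Hölder's inequality, $C_\Theta<\infty$ for $\Theta(x)=x^{r'}$ with $1\le r'<p$. By (9), (14) and (7), $Y^*$ and $(y^P)^*$ are bounded in $L^r$ for every $r<p$, uniformly over all $P$ and $Q\in\mathcal Q(P)$.

We use the Garsia–Neveu inequality [DM, VI.99]. It states that if $A$ is predictable, nondecreasing and starts at $0$, and $E[A_T-A_\nu\mid\mathcal G_\nu]\le E[G\mid\mathcal G_\nu]$ for all $\nu$, then $\|A_T\|_r\le r\|G\|_r$ for $r\ge1$.

By (18), it applies under $Q$ with $G=\delta^*$. By Hölder's inequality again, $\sup_PE^P[(A^P_{t,T})^r]<\infty$ for $1<r<p$. So the truncation can be removed from (21).

### Part (c)

Assume that the right side of (5) is finite. Stop so that $K$ and $\int|z(Y)|^2ds$ are bounded and $N$ is a martingale. On an interval $[s,s+h]$, the increments of $N-K$ are bounded by
$$G=2Y^*+\int_0^T|f^P(Y,0)|\,du+L\sqrt h\Big(\int_s^{s+h}|z(Y)|^2du\Big)^{1/2}.$$
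The Garsia–Neveu inequality gives $\|K_{s+h}-K_s\|_r\le r\|G\|_r$. The Burkholder–Davis–Gundy inequality then gives $\|([N]_{s+h}-[N]_s)^{1/2}\|_r\le C_r\|G\|_r$.

Since $[N]=\int|z(Y)|^2du+[M]$, the last term of $G$ can be absorbed when $C_rL\sqrt h\le\frac12$. Sum over finitely many intervals and remove the stopping. ∎

## 6. Proof of Theorem 2

Both (MC) and its truncated form imply (M). So uniqueness follows from Theorem 1.

### Part (a)

We prove that, for every $P$ and every stopping time $\nu$,
$$\inf_{P'\in\mathcal P_{\nu+}(P)}E^{P'}[1\wedge(K^{P'}_T-K^{P'}_\nu)]=0. \tag{22}$$
A measure that is nearly optimal at $\nu$ may be far from optimal later, because strict comparison can fail. We therefore choose a new measure whenever the gap exceeds $\varepsilon$, and show that few such restarts are needed.

Since $\psi^P(r)\le|f^P(0,0)|+\lceil r/\varepsilon\rceil w^P(r,\varepsilon)$, conditions (E) and (I) make $\int_0^T\psi^P(r)\,ds$ tight uniformly in $P$. By (T), the same is true of $Y^*$ and $\int_0^T|z|^2ds$, where $z=z(Y)$. Put
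$$m^\varepsilon_s=\sup_{0\le u\le\varepsilon}|f^P_s(Y_s,z_s)-f^P_s(Y_s-u,z_s)|.$$
For $\varepsilon\le1$, on $\{Y^*\le r-1\}$ we have $m^\varepsilon\le w^P(r,\varepsilon)+2L|z|^2/r$. So, given $\beta>0$, we can fix $\varepsilon$ with
$$\sup_PP\Big(\int_0^Tm^\varepsilon ds\ge\beta\Big)\le\beta^2.$$
Fix also an integer $n\ge1/\varepsilon$.

Start from $P_0=P$ and $\nu_0=\nu$. For $j=1,\dots,n$, use (15) to choose $P_j\in\mathcal P_{\nu_{j-1}+}(P_{j-1})$ such that $\delta^j=Y-y^{P_j}$ satisfies $\mathcal E^{P_j}[\delta^j_{\nu_{j-1}}]\le\beta/n$. Then set
$$\nu_j=\inf\{s\ge\nu_{j-1}:\delta^j_s>\varepsilon\}\wedge T.$$
The measure $P'=P_n$ agrees with $P_j$ on $\mathcal F_{\nu_j+}$ for each $j$. We now work under $P'$, using (Loc1).

Let $Q\in\mathcal Q(P')$ linearise $f(y^{P_j},z)-f(y^{P_j},z(y^{P_j}))$ on each interval $(\nu_{j-1},\nu_j]$. Inside that interval $0\le\delta^j\le\varepsilon$, so
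$$d(\delta^j+K)\le m^\varepsilon ds+d\tilde N,$$
with $\tilde N$ a $Q$-local martingale. Let $\tau=\inf\{s:\int_0^sm^\varepsilon du\ge\beta\}\wedge T$. By (6), $Q(\tau<T)\le C\beta$. Localisation and Fatou's lemma give
$$E^Q\big[\mathbf 1_{\nu_{j-1}<\tau}\,\delta^j_{\nu_j\wedge\tau}+K_{\nu_j\wedge\tau}-K_{\nu_{j-1}\wedge\tau}\big]\le\frac\beta n+E^Q\int_{\nu_{j-1}\wedge\tau}^{\nu_j\wedge\tau}m^\varepsilon ds.$$
On $\{\nu_n<\tau\}$, right-continuity gives $\delta^j_{\nu_j}\ge\varepsilon$ for every $j$. Summing over $j$,
$$n\varepsilon\,Q(\nu_n<\tau)+E^Q[K_{\nu_n\wedge\tau}-K_{\nu\wedge\tau}]\le2\beta.$$
Outside $\{\nu_n<\tau\}\cup\{\tau<T\}$ we have $\nu_n=\tau=T$. Since $n\varepsilon\ge1$, it follows that $E^Q[1\wedge(K_T-K_\nu)]\le(2+C)\beta$. By (6), this proves (22).

### Part (b)

Under uniform integrability, (22) gives (MC) directly.

Suppose instead that $\mathcal P$ is closed in total variation. Start from $P_0=P$ and $\tau_0=t$. By (22), choose $P_i\in\mathcal P_{\tau_{i-1}+}(P_{i-1})$ with
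$$P_i(K_T-K_{\tau_{i-1}}\ge\beta2^{-i})<2^{-i}.$$
The first time after $\tau_{i-1}$ at which $K-K_{\tau_{i-1}}\ge\beta2^{-i}$ is predictable. An announcing sequence therefore provides a stopping time $\tau_i\in[\tau_{i-1},T]$ with
$$K_{\tau_i}-K_{\tau_{i-1}}\le\beta2^{-i}\quad P_i\text{-a.s.},\qquad P_i(\tau_i<T)\le2^{-i}.$$
For $j\ge i$, $P_j=P_i$ on $\mathcal F_{\tau_i+}$, which contains every Borel subset of $\{\tau_i=T\}$. So $\sup_B|P_j(B)-P_i(B)|\le2^{-i}$.

The limit $P'$ lies in $\mathcal P$ and agrees with $P_i$ on $\mathcal F_{\tau_i+}$ for each $i$. Under $P'$, almost surely $\tau_i=T$ for large $i$. By (Loc1), $K^{P'}_T-K^{P'}_t\le\beta$ a.s. This implies (MC).

### Part (c)

Let $d=1$, and let $\mathcal P(t,\omega)$ consist of all martingale laws after $t$ with $\hat a\in[1,2]$. This is the family defining a $G$-expectation. It satisfies (P1)–(P3) [NvH], and $\mathcal P$ is weakly compact. Take $\xi=0$ and
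$$f(y,a)=-\min\Big\{1,\Big(1+\frac y{a-1}\Big)^+\Big\}\quad(a>1),\qquad f(y,a)=-1\quad(a\le1).$$
This function is bounded, and it is continuous and nonincreasing in $y$. So all hypotheses of [PZ] hold.

Since $f\le0$, every $y^P\le0$. Let $P'$ follow $P$ until time $r>t$ and then use $\hat a=1+\alpha$, with $0<\alpha\le1$. On $[r,T]$,
$$y^{P'}_s=-\alpha\big(1-e^{-(T-s)/\alpha}\big).$$
Hence $y^{P'}_t\ge-\alpha-(r-t)$, and (4) gives $Y\equiv0$.

As $f(0,a)=-1$ for all $a$, we get $K^P_t=t$ under every $P$. So $Y$ violates (MC) and its truncated form. Any supersolution satisfying either condition would satisfy (M) and so equal $Y$. Hence there is none. ∎

**Example.** With the same $\mathcal P$, take $\xi=1$ and $f=-e^{X_t^4}(a-1)^+y$. Switching to $\hat a=1$ just after time $t$ shows that $Y\equiv1$. Thus $K^P_T=\int_0^Te^{X_s^4}(\hat a_s-1)\,ds$, which is not integrable when $\hat a\equiv2$. So the solution spaces of [PZ] cannot be kept under general growth. Nevertheless (E) holds, and so does (MC).

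## 7. Proof of Theorem 3

We follow the truncation and verification scheme of [AJK, KP, PZ]. Theorem 1 applies, with $L=0$, to the terminal value $\xi\wedge n$ and the generator $\gamma^P\wedge n-\kappa(y^+)^q$. Denote the BSDE solutions by $y^{n,P}$ and the 2BSDE solution by $U^n$. By comparison and (4), they take values in $[0,n(1+T)]$ and increase with $n$. Put $y^P=\sup_ny^{n,P}$ and $U=\sup_nU^n$. Then (4) holds for $U$ and these $y^P$.

**A lower bound for the cost.** For $y\ge0$, Young's inequality gives
$$\vartheta y|x|^{\vartheta-1}|\alpha|\le\eta|\alpha|^\vartheta+\kappa y^q|x|^\vartheta, \tag{23}$$
with equality when $|\alpha|=(y/\eta)^{q-1}|x|$. Hence
$$d(y^{n,P}|\chi|^\vartheta)\ge-(\eta|\dot\chi|^\vartheta+\gamma^P|\chi|^\vartheta)\,ds+|\chi|^\vartheta dN.$$
For bounded $\chi$, localisation yields
$$y^{n,P}_\nu|\chi_\nu|^\vartheta\le J^P_\nu(\chi). \tag{24}$$
When $\nu=t$ and $\chi_t=x$, boundedness is not needed, since projecting $\chi$ onto $[-|x|,|x|]$ does not increase the cost.

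**Finiteness of $U$.** Taking $\chi_s=T-s$ in (24) gives $E^P[(T-\nu)^\vartheta y^{n,P}_\nu]\le C_0$ for all $P$ and $\nu$. By (15), the same bound holds for $U^n$. By (7) and monotonicity in $n$, $\sup_{t<T}(T-t)^\vartheta U_t<\infty$ q.s.

**Dynamics.** Fix $P$ and $T'<T$. Let $\tau_k=\inf\{t:\int_0^t\kappa U^qds\ge k\}\wedge T'$; this equals $T'$ for large $k$. Stopped at $\tau_k$, the processes
$$U^n+\int_0^\cdot(\gamma^P\wedge n-\kappa U^q)\,ds$$
are local supermartingales bounded below by $-k$, hence supermartingales. They increase with $n$, and their initial expectations are at most $C_0T^{-\vartheta}$. By Meyer's theorem, their limit is a càdlàg supermartingale. Its Doob–Meyer decomposition shows that $U$ is a supersolution on $[0,T)$.

Similarly, the martingales $y^{n,P}+\int_0^\cdot(\gamma^P\wedge n-\kappa(y^{n,P})^q)\,ds$, stopped at $\tau_k$, converge in $L^1$. So $y^P$ is a solution on $[0,T)$.

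**Terminal condition.** By (12), $y^{n,P}_{T-}=\xi\wedge n$. Since $U\ge y^P\ge y^{n,P}$, both $U$ and $y^P$ have lower limit at least $\xi$ at $T$. The left-continuity of the filtration at $T$, assumed in [PZ], is automatic on this space.

**Minimality.** Let $\bar U\ge0$ be a $P$-supersolution on $[0,T)$ with $\liminf_{t\uparrow T}\bar U_t\ge\xi$. By Tanaka's formula, $(y^{n,P}-\bar U)^+$ is a bounded submartingale on $[0,T)$ that tends to $0$ at $T$. So $\bar U\ge y^P$. Thus $y^P$ is the minimal solution under $P$. By (4), $U$ is the smallest process described in (a).

The derivation of (18) on $[t,T']$, with the nonnegative terminal term dropped, needs no integrability. It gives
$$E^{P'}[A^{P'}_{t,T'}\mid\mathcal F_{t+}]\le U_t-y^{P'}_t.$$
By (4), the essential infimum of the right side is $0$. This completes (a).

**Verification.** Since $(U/\eta)^{q-1}=(q-1)\kappa U^{q-1}$ is locally integrable on $[0,T)$, the strategy $\hat\chi$ is well defined. It is monotone and bounded, hence absolutely continuous on $[t,T]$. It attains equality in (23), so
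$$U_s|\hat\chi_s|^\vartheta+\int_t^s\big(\eta|\dot{\hat\chi}|^\vartheta+\gamma^P|\hat\chi|^\vartheta\big)du$$
is a nonnegative local supermartingale on $[t,T)$ under every $P$.

The terminal condition gives $\liminf_{s\uparrow T}U_s|\hat\chi_s|^\vartheta\ge\xi|\hat\chi_T|^\vartheta$. By Fatou's lemma,
$$J^P_t(\hat\chi)\le U_t|x|^\vartheta<\infty.$$
In particular, $\hat\chi_T=0$ on $\{\xi=\infty\}$. Conversely, (24) and (4) give
$$U_t|x|^\vartheta\le\operatorname*{ess\,sup}_{P'}\operatorname*{ess\,inf}_\chi J^{P'}_t(\chi)\le\operatorname*{ess\,sup}_{P'}J^{P'}_t(\hat\chi).$$
This proves (b). ∎

## References

[AJK] S. Ankirchner, M. Jeanblanc, T. Kruse, BSDEs with singular terminal condition and a control problem with constraints, *SIAM J. Control Optim.* 52 (2014).

[BDHPS] Ph. Briand, B. Delyon, Y. Hu, E. Pardoux, L. Stoica, $L^p$ solutions of backward stochastic differential equations, *Stochastic Process. Appl.* 108 (2003).

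[BS] D. Bertsekas, S. Shreve, *Stochastic Optimal Control: The Discrete-Time Case*, Academic Press, 1978.

[DM] C. Dellacherie, P.-A. Meyer, *Probabilities and Potential B*, North-Holland, 1982.

[EH] N. El Karoui, S.-J. Huang, A general result of existence and uniqueness of backward stochastic differential equations, Pitman Res. Notes Math. 364 (1997).

[F] S. Fan, $L^p$ solutions of multidimensional BSDEs with weak monotonicity and general growth generators, arXiv:1403.5005.

[Ka] R. Karandikar, On pathwise stochastic integration, *Stochastic Process. Appl.* 57 (1995).

[KP] T. Kruse, A. Popier, Minimal supersolutions for BSDEs with singular terminal condition and application to optimal position targeting, *Stochastic Process. Appl.* 126 (2016).

[NN] A. Neufeld, M. Nutz, Measurability of semimartingale characteristics with respect to the probability law, *Stochastic Process. Appl.* 124 (2014).

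[NvH] M. Nutz, R. van Handel, Constructing sublinear expectations on path space, *Stochastic Process. Appl.* 123 (2013).

[OKP] H. O, M.-C. Kim, C.-K. Pak, Representation of solutions to 2BSDEs in an extended monotonicity setting, *Bull. Sci. Math.* 164 (2020).

[Pe] S. Peng, Monotonic limit theorem of BSDE and nonlinear decomposition theorem of Doob–Meyer's type, *Probab. Theory Related Fields* 113 (1999).

[Po] D. Possamaï, Second order backward stochastic differential equations under a monotonicity condition, *Stochastic Process. Appl.* 123 (2013); arXiv:1201.1049.

[PRS] D. Possamaï, M. Rodrigues, A. Saplaouras, Mind the jumps: well-posedness of semi-martingale 2BSDEs, arXiv:2507.01767, version of September 2026.

[PTZ] D. Possamaï, X. Tan, C. Zhou, Stochastic control for a class of nonlinear kernels and applications, *Ann. Probab.* 46 (2018).

[PZ] A. Popier, C. Zhou, Second order BSDE under monotonicity condition and liquidation problem under uncertainty, *Ann. Appl. Probab.* 29 (2019). Comparisons refer to arXiv:1712.10253.

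[RTY] Z. Ren, N. Touzi, J. Yang, Nonlinear predictable representation and $L^1$-solutions of backward SDEs and second-order backward SDEs, *Ann. Inst. H. Poincaré Probab. Statist.* 58 (2022); arXiv:1808.05816.

[STZ] H. M. Soner, N. Touzi, J. Zhang, Wellposedness of second order backward SDEs, *Probab. Theory Related Fields* 153 (2012).

[SV] D. Stroock, S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.
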